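\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{frontmatter}

\title{Zero-curvature representations of the Einstein equations with commuting Killing fields and a nonzero cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein equations
\[
\mathrm{Ric}=\Lambda\,g
\]
in dimension $n+2\geq4$ are studied for metrics with $n$ commuting, orthogonally transitive Killing fields. For $\Lambda=0$ they are integrable by inverse scattering, and it has been asked whether this remains true for $\Lambda\neq0$. We classify their coverings of finite rank when $\Lambda\neq0$, with no bound on the rank or on the order of the derivatives involved. Every covering is generated by the $n^2-1$ twist potentials, and every zero-curvature representation is gauge equivalent to an abelian one. Hence there is no non-abelian matrix Lax pair, with constant or variable spectral parameter, and no hierarchy of potentials of Geroch type. The classification is proved for a class of dilaton gravity models that also contains the static axisymmetric Einstein equations and the spherically symmetric Einstein--scalar field equations.
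\end{abstract}

\end{frontmatter}

\section{Introduction}

Einstein metrics with enough commuting Killing fields are governed by equations in two independent variables. In dimension $n+2$, a metric with $n$ commuting Killing fields, whose orbits are non-null and admit orthogonal surfaces, has the local form
\begin{equation}\label{metric}
ds^2=-2\rho^{1/n-1}e^{\sigma}dx\,dy+\rho^{2/n}M_{ab}\,dz^adz^b,\qquad \det M=\pm1,
\end{equation}
where $\rho,\sigma$ and the symmetric matrix $M$ depend only on $x,y$. Real $x,y$ give cylindrical waves, colliding plane waves and Gowdy cosmologies. Complex conjugate $x,y$ give stationary axisymmetric fields.

For $\Lambda=0$ these equations are integrable. Geroch \cite{Ge} found an infinite-dimensional group of transformations, which acts on the infinite hierarchy of potentials described by Kinnersley and Chitre \cite{KC}. Linear problems were obtained by Maison \cite{Ma} and by Belinski and Zakharov \cite{BZ}, and B\"acklund transformations by Harrison \cite{Ha} and Neugebauer \cite{Ne}; see also \cite{BM}. These constructions use the equation $\rho_{xy}=0$, which fails when $\Lambda\neq0$.

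Restricted solution-generating methods for $\Lambda\neq0$ were developed in \cite{CLSZ,As}, and a generalized Ernst equation appears in \cite{Al}. Leigh, Petkou, Petropoulos and Tripathy \cite{LPPT} showed that only part of the Ehlers group survives. They integrated a reduction to ordinary differential equations and proposed to study the two-dimensional model by Lax pair methods. Klemm, Nozawa and Rabbiosi \cite{KNR} asked explicitly whether stationary axisymmetric Einstein spaces are integrable. They read the broken symmetry as a first sign that they are not, and left the general case open. These works explain why the known linear problem is lost, but they do not exclude another one. Such an exclusion is not automatic: the anti-self-dual Einstein equations, for instance, remain integrable when $\Lambda\neq0$ \cite{KS}.

In this paper we show that no other linear problem of finite size exists, apart from abelian ones. We treat the more general system
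\begin{equation}\label{sys}
\begin{aligned}
&\rho_{xy}=e^{\sigma}V(\rho), &&\sigma_{xy}=e^{\sigma}V'(\rho)-\langle X_x,X_y\rangle,\\
&\rho_{xx}=\sigma_x\rho_x-\rho|X_x|^2, &&\rho_{yy}=\sigma_y\rho_y-\rho|X_y|^2,\\
&\nabla_xX_y=-\frac{\rho_xX_y+\rho_yX_x}{2\rho},
\end{aligned}
\end{equation}
where $X$ takes values in a manifold $N$, under the following assumptions:
\begin{description}
\item[(i)] $N$ is a symmetric space of positive dimension, possibly flat, with a nondegenerate metric;
\item[(ii)] $V$ satisfies no nontrivial homogeneous linear differential equation with constant coefficients.
\end{description}
The Einstein equations for \eqref{metric} correspond to $V=\frac n2\Lambda\rho^{1/n}$, which satisfies \textbf{(ii)} when $\Lambda\neq0$ and $n\geq2$.

The method comes from the classification of equations describing pseudospherical surfaces \cite{CT}, in the form used by Catalano Ferraioli and Castro Silva \cite{CS}. There the zero-curvature condition is read as an overdetermined system for the coefficients of the connection. Differentiation in the highest jet variables restricts these coefficients, and the remaining identity splits into equations that can be integrated. In \cite{CS} the $dx$-part of the connection is assumed to be affine in prescribed variables. For a non-existence theorem the corresponding form must be proved. We do so by showing that the conformal symmetry of \eqref{sys} lifts to every covering, and that all terms of higher order have the wrong conformal weight.

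We also use the prolongation method of Wahlquist and Estabrook \cite{WE}, the language of coverings \cite{KV}, and the technique of characteristic Lie algebras \cite{LSS}. For evolution equations, coverings and zero-curvature representations of arbitrary order were analysed by Igonin \cite{Ig} and by Igonin and Manno \cite{IM}.

Section \ref{prelim} fixes the notation. Section \ref{main} contains the statements and some examples. In Section \ref{order} an arbitrary covering is reduced to first order, and in Section \ref{proofs} the resulting equations are solved.

\section{Preliminaries}\label{prelim}

All objects are analytic over $\mathbb K=\mathbb R$ or $\mathbb C$, and all statements are local. When $x,y$ are complex conjugate, we complexify the real analytic data and take $\mathbb K=\mathbb C$. The variable $\rho\neq0$ ranges over a connected open set on which $V$ and a branch of $\rho^{1/2}$ are defined.

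Write $N=G/G_0$, where $G$ is the transvection group. Its Lie algebra is $\mathfrak g=\mathfrak h\oplus\mathfrak m$, with $\mathfrak h=[\mathfrak m,\mathfrak m]$. The coordinates $X^1,\dots,X^d$ range over a small ball, with metric $g_{\alpha\beta}$ and Christoffel symbols $\Gamma^\gamma_{\alpha\beta}$.

Put $p=\rho_x$, $q=\rho_y$, $u=(\sigma,X^1,\dots,X^d)$, $u_k=\partial_x^ku$ and $\bar u_k=\partial_y^ku$. Greek indices run over $1,\dots,d$. The indices $i,j$ on $u$ also take the value $\sigma$, with $u^\sigma=\sigma$. Repeated component indices are summed. By \eqref{sys}, $u_{xy}=\Phi$, where
\[
\Phi^\sigma=e^\sigma V'-\langle X_1,\bar X_1\rangle,\qquad
\Phi^\gamma=-\Gamma^\gamma_{\alpha\beta}X_1^\alpha\bar X_1^\beta-\frac{p\bar X_1^\gamma+qX_1^\gamma}{2\rho}.
\]
The infinite prolongation $\E$ of \eqref{sys} has coordinates $w=(x,y,\rho,p,q,u)$ and $u_k,\bar u_k$ for $k\geq1$. A function on $\E$ depends on finitely many of them. The total derivative in $x$ is
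\[
D_x=\partial_x+p\,\partial_\rho+(\sigma_1p-\rho|X_1|^2)\partial_p+e^\sigma V\partial_q+\sum_{k\geq0}u^i_{k+1}\partial_{u^i_k}+\sum_{k\geq1}(D_y^{k-1}\Phi^i)\,\partial_{\bar u^i_k}.
\]
One obtains $D_y$ by the exchange $x\leftrightarrow y$, $p\leftrightarrow q$, $u_k\leftrightarrow\bar u_k$. We call this exchange \emph{conjugation} and denote it by a bar. The conjugate of every statement below is also true. The relation $[D_x,D_y]=0$ follows from
\begin{equation}\label{energy}
D_y(\rho|X_1|^2)=-p\langle X_1,\bar X_1\rangle
\end{equation}
and its conjugate. Induction on $k\geq1$ gives the following property:
\begin{description}
\item[(P)] $D_yu_k$ depends only on $w,u_1,\dots,u_k,\bar X_1$, it is affine in $\bar X_1$, and $\partial(D_yu_k^j)/\partial u_k^i=\partial\Phi^j/\partial u_1^i$.
\end{description}

System \eqref{sys} is invariant under reparametrizations of $x$, with $e^\sigma dx$ transforming as a $1$-form. The corresponding evolutionary symmetry has components $fp$, $f\sigma_1+f'$, $fX_1$ along $\rho,\sigma,X$, where $f=f(x)$ is arbitrary. It equals $\sum_{m\geq0}f^{(m)}\lambda_m$, where
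\begin{equation}\label{lambda}
\begin{gathered}
\lambda_0=D_x-\partial_x,\qquad \lambda_1=\partial_\sigma+p\,\partial_p+\sum_{k\geq1}k\,u_k^i\partial_{u_k^i},\\
\lambda_m=\partial_{\sigma_{m-1}}+\sum_{k\geq m}\binom km u^i_{k-m+1}\partial_{u_k^i}\qquad(m\geq2).
\end{gathered}
\end{equation}
Since $f$ is arbitrary, $[\lambda_m,D_y]=0$, $[\lambda_{m+1},D_x]=\lambda_m$ and $[\lambda_0,D_x]=0$.

A \emph{covering of rank $r$} is the product $\tilde\E$ of an open subset of $\E$ with a domain of variables $Y=(Y^1,\dots,Y^r)$, equipped with commuting fields $D_x+A$ and $D_y+B$. Here $A$ and $B$ are \emph{vertical}, that is, tangent to the $Y$-directions, and depend on $Y$ and on finitely many coordinates of $\E$. Equivalently, the system
\[
Y_x=A,\qquad Y_y=B
\]
for the \emph{pseudopotentials} $Y$ is compatible modulo \eqref{sys}. We denote the extended fields again by $D_x,D_y$, and we put $d=dx\,D_x+dy\,D_y$. Two coverings are \emph{equivalent} if they differ by an invertible change of $Y$, which may depend on finitely many coordinates of $\E$.

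Let $\mathfrak a$ be a matrix Lie algebra. A \emph{zero-curvature representation} (ZCR) is an $\mathfrak a$-valued form $\Omega=\Omega_1dx+\Omega_2dy$ on an open subset of $\E$ such that $d\Omega-\Omega\wedge\Omega=0$. Its linear problem $d\Psi=\Omega\Psi$, with $\Psi$ in the Lie group of $\mathfrak a$, is a covering. Gauge transformations $\Omega\mapsto S\Omega S^{-1}+dS\,S^{-1}$ are equivalences.

A covering of a covering is again a covering. Thus the notion includes linear problems that depend on finitely many potentials. It also includes those with a variable spectral parameter, which is then one of the pseudopotentials (see Example \ref{exBZ}).

A \emph{conservation law} is a $d$-closed form $f_1dx+f_2dy$. It is \emph{trivial} if it is locally of the form $df$. Let $\kappa^1,\dots,\kappa^\ell$ be a basis of the Killing $1$-forms of $N$. By the last equation of \eqref{sys}, the forms
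\begin{equation}\label{theta}
\theta^a=\rho\,\kappa^a_\alpha(X)\,(X_y^\alpha\,dy-X_x^\alpha\,dx),\qquad a=1,\dots,\ell,
\end{equation}
are conservation laws. Their potentials $\psi^a$, with $d\psi^a=\theta^a$, define a covering $\E_1$ of rank $\ell$.

\section{Main results and some examples}\label{main}

\subsection{Coverings of system \eqref{sys}}

The first theorem classifies all coverings. The next two specialize it to linear problems and to conservation laws.

\begin{thm}\label{T1}
Assume \textbf{(i)} and \textbf{(ii)}. Near each of its points, a covering of \eqref{sys} is equivalent to
\begin{equation}\label{normal}
dY=\sum_{a=1}^{\ell}k_a(Y)\,\theta^a,
\end{equation}
where the vector fields $k_1,\dots,k_\ell$ depend only on $Y$ and commute pairwise. Conversely, any such fields define a covering. They are determined by the covering up to a change of coordinates $Y\mapsto Y'(Y)$.
\end{thm}

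The solutions of \eqref{normal} are $Y=\exp(\sum_a\psi^ak_a)\,Y_0$. So every pseudopotential of \eqref{sys} is a function of finitely many coordinates of $\E$, of $\psi^1,\dots,\psi^\ell$, and of constants of integration.

\begin{thm}\label{T2}
Assume \textbf{(i)} and \textbf{(ii)}. Every ZCR of \eqref{sys} with values in a matrix Lie algebra $\mathfrak a$ is locally gauge equivalent to $\sum_ak_a\theta^a$, where $k_1,\dots,k_\ell$ are commuting constant elements of $\mathfrak a$.
\end{thm}

In a family of ZCRs, therefore, a spectral parameter can enter only through the commuting constants $k_a$. Such a family yields nothing beyond the conservation laws \eqref{theta}.

\begin{thm}\label{T3}
Assume \textbf{(i)} and \textbf{(ii)}. The forms $\theta^1,\dots,\theta^\ell$ are a basis of the conservation laws of \eqref{sys} modulo trivial ones. Every conservation law of $\E_1$ is trivial.
\end{thm}

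\subsection{The Einstein equations}

\begin{thm}\label{T4}
Let $n\geq2$ and $\Lambda\neq0$. The conclusions of Theorems \ref{T1}--\ref{T3} hold for the equations $\mathrm{Ric}=\Lambda g$ on metrics \eqref{metric}. In this case $\ell=n^2-1$, and the $\theta^a$ are independent entries of the traceless matrix
\begin{equation}\label{twist}
\rho\,(M^{-1}M_y\,dy-M^{-1}M_x\,dx).
\end{equation}
In particular every ZCR is abelian up to gauge, and the hierarchy of potentials stops at the twist potentials, namely the potentials of \eqref{twist}.
\end{thm}

\begin{rem}
The theorems concern auxiliary systems with finitely many pseudopotentials and with coefficients of finite differential order, which is the class containing the constructions of \cite{Ma,BZ,Ha,Ne,BM}. They say nothing about operators on infinite-dimensional spaces that have no such reduction. Nor do they apply to subclasses of solutions defined by further equations, such as those integrated in \cite{LPPT,KNR}. Maxwell fields are not treated.
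\end{rem}

\subsection{Examples}

\begin{example}
For stationary axisymmetric Einstein spaces in four dimensions, with $\Lambda\neq0$, there are exactly three independent potentials. Suppose that $1$-forms $\omega_1,\omega_2,\omega_3$ on $\E$ satisfy the structure equations of a pseudospherical or spherical surface, as in \cite{CT,CS}. The abelian subalgebras of $\mathfrak{sl}(2,\mathbb R)$ and $\mathfrak{su}(2)$ have dimension at most one. Hence the associated ZCR is gauge equivalent to a constant matrix times a single conservation law.
\end{example}

\begin{example}
Diagonal matrices $M$ correspond to the flat target $N=\mathbb R^{n-1}$, with the same $V$. For $n=2$ these are the static axisymmetric metrics and the polarized waves. When $\Lambda=0$, the function $X$ satisfies a linear equation on a fixed background, and there are infinitely many conservation laws. When $\Lambda\neq0$, every covering is generated by the potential of the single form $\rho(X_ydy-X_xdx)$.
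\end{example}

\begin{example}
Consider the Einstein--scalar field equations $\mathrm{Ric}=\Lambda g+dX\otimes dX$ for
\[
ds^2=-2\rho^{-1/2}e^\sigma dx\,dy+\rho\,g_{S^2}.
\]
They reduce to \eqref{sys} with $N=\mathbb R$ and $V=\Lambda\rho^{1/2}-\rho^{-1/2}$. This $V$ is not entire, so it satisfies \textbf{(ii)}. Hence the equations of spherical scalar collapse have only abelian ZCRs, for every $\Lambda$, including $\Lambda=0$.
\end{example}

\begin{example}\label{exBZ}
For $\Lambda=0$, the linear problem of \cite{BZ,BM} can be written as
\[
\begin{aligned}
\mu_x&=\mu(\mu^2-1)\frac{p}{2\rho}, & \Psi_x&=\tfrac12(\mu-1)\,M^{-1}M_x\Psi,\\
\mu_y&=(\mu-\mu^{-1})\frac{q}{2\rho}, & \Psi_y&=\tfrac12(\mu^{-1}-1)\,M^{-1}M_y\Psi.
\end{aligned}
\]
This is a non-abelian covering with pseudopotentials $(\mu,\Psi)$. So assumption \textbf{(ii)} cannot simply be dropped.
\end{example}

\section{Reduction of an arbitrary covering to first order}\label{order}

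From now on \textbf{(i)} and \textbf{(ii)} are assumed, and $\tilde\E$ is a covering of rank $r$.

\subsection{Preliminary lemmas}

For large $k$, the fields $A$ and $B$ do not depend on $u_k$, so $[\partial_{u^i_k},D_x]=\partial_{u^i_{k-1}}$ on $\tilde\E$. Hence there are unique vector fields $U^i_k$, $k\in\mathbb Z$, such that
\begin{equation}\label{U}
U_k^i=\partial_{u_k^i}\ \text{ for large }k,\qquad U^i_{k-1}=[U_k^i,D_x]\ \text{ for all }k.
\end{equation}
They are projectable to $\E$ and are preserved by equivalences. For $k\geq1$, the field $U^i_k$ projects to $\partial_{u^i_k}$. Given $\xi=\sum_{k\geq1}c_k^i\partial_{u_k^i}$ on $\E$, we put $\xi^\sharp=\sum_{k\geq1}c_k^iU_k^i$.

\begin{lem}\label{Llift}
One has $[\xi^\sharp,D_y]=[\xi,D_y]^\sharp$. Moreover $[U^i_k,\bar U^j_l]=0$ for $k,l\geq1$.
\end{lem}

\begin{proof}
By the Leibniz rule it suffices to prove the first identity for $\xi=\partial_{u_k^i}$. For large $k$ it is clear from \textbf{(P)}. Suppose that it holds for $k+1\geq2$, and put $\eta=[\partial_{u^i_{k+1}},D_y]$. By \textbf{(P)}, $\eta$ involves only the $\partial_{u_l}$ with $l\geq2$. Hence $[\eta^\sharp,D_x]=[\eta,D_x]^\sharp$. Since $D_x$ and $D_y$ commute,
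\[
[U^i_k,D_y]=[[U^i_{k+1},D_y],D_x]=[\eta,D_x]^\sharp=[\partial_{u^i_k},D_y]^\sharp .
\]

For large $k$, the second identity holds for all $l\geq1$. If it holds for $k+1\geq2$, the Jacobi identity gives
\[
[U^i_k,\bar U^j_l]=[U^i_{k+1},[D_x,\bar U^j_l]].
\]
By the conjugate of the first identity, $[D_x,\bar U^j_l]$ is a combination of the fields $\bar U_m$, $m\geq1$. By the conjugate of \textbf{(P)}, its coefficients do not depend on $u_{k+1}$. So the bracket vanishes.
\end{proof}

We now lift the fields \eqref{lambda}. For $m\geq0$ put
\begin{equation}\label{L}
L_m=U^\sigma_{m-1}+\sum_{k\geq m}\binom km u^i_{k-m+1}U_k^i,\qquad L_{-1}=[L_0,D_x].
\end{equation}
By \eqref{U} and Pascal's rule, $[L_m,D_x]=L_{m-1}$ for all $m\geq0$. For $m\geq2$ one has $L_m=\lambda_m^\sharp$, which commutes with $D_y$ by Lemma \ref{Llift}. Taking brackets with $D_x$, we find that all $L_m$ commute with $D_y$, that $L_1$ and $L_0$ project to $\lambda_1$ and $\lambda_0$, and that $L_{-1}$ is vertical.

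The next lemma is used to show that $D_y$ has essentially no first integrals. Since it will be applied to tensors, we first adjoin a frame.

Fix a section $s$ of $G\to N$ over the coordinate ball. Let $h$ range over a connected coordinate neighbourhood of the identity in $G_0$. Then $\phi=s(X)h$ determines a frame of $N$ at $X$. Let $\hat\E$ be the connected manifold obtained from $\E$ by adding coordinates $h_0=h,h_1,h_2,\dots$, with $D_xh_k=h_{k+1}$. Define $D_yh$ by requiring that $\phi$ be parallel along $y$, and put $D_yh_k=D_x^kD_yh$. Then
\[
\phi^{-1}D_x\phi=P+Q,\qquad\phi^{-1}D_y\phi=\bar P,\qquad P,\bar P\in\mathfrak m,\quad Q\in\mathfrak h,
\]
and the last equation of \eqref{sys} becomes
\begin{equation}\label{frame}
D_x\bar P+[Q,\bar P]+\frac{p\bar P+qP}{2\rho}=0.
\end{equation}

For a function $f$ on $\hat\E$, write $\bs f=\sum_k(D_x^kf)\,\epsilon^k/k!$, and denote $d/d\epsilon$ by a dot. Let $\mathcal J_m$ be the finite set consisting of the components of $\bar u_1,\dots,\bar u_m$ and of the coefficients of $\epsilon^0,\dots,\epsilon^m$ in $\bs\rho$ and $\bs\phi$, the latter written in coordinates on $G$. Where $p\neq0$, the equation for $\rho_{xx}$ can be solved for $\sigma_1$. There $x,y,q,\sigma$ and the elements of all the $\mathcal J_m$ form a coordinate system on $\hat\E$.

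\begin{lem}\label{Lrank}
Let $\mathfrak D$ be a module of vector fields on $\hat\E$ that is closed under brackets. Suppose that it contains $D_y$ and, for some $k_0$, all fields $\sum_{k\geq k_0}c^i_k\partial_{\bar u^i_k}$. Then for each $m$, at the points of a dense open set, no nonzero linear combination of the differentials of the elements of $\mathcal J_m$ annihilates $\mathfrak D$.
\end{lem}

\begin{proof}
Since $[\partial_{\bar u_{k+1}},D_y]=\partial_{\bar u_k}$ for $k\geq1$, the module contains every $\partial_{\bar u^i_k}$ with $k\geq1$. By \textbf{(P)},
\[
D_y=F_0+\bar X_1^\alpha F_\alpha-\rho|\bar X_1|^2\partial_q+\bar\sigma_1(\partial_\sigma+q\partial_q)+\sum_{k\geq1}\bar u^i_{k+1}\partial_{\bar u^i_k},
\]
where $F_0$ and $F_\alpha$ neither depend on nor differentiate the $\bar u_k$, $k\geq1$. Taking brackets with $\partial_{\bar u_1}$, we see that $F_0$, $F_\alpha$, $\partial_q$ and $T=[\partial_q,F_0]$ belong to $\mathfrak D$.

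For a vector field $\xi$ put $\tau(\xi)=\xi\bs\rho$ and $\vartheta(\xi)=\bs\phi^{-1}\xi\bs\phi$. Then
\begin{equation}\label{MC}
\begin{aligned}
\tau([\xi,\eta])&=\xi\tau(\eta)-\eta\tau(\xi),\\
\vartheta([\xi,\eta])&=\xi\vartheta(\eta)-\eta\vartheta(\xi)+[\vartheta(\xi),\vartheta(\eta)].
\end{aligned}
\end{equation}
It suffices to find one point where $(\tau,\vartheta)$, taken modulo $\epsilon^{m+1}$, maps $\mathfrak D$ onto all possible values. Indeed, this condition is the nonvanishing of a determinant that is analytic on the connected manifold $\hat\E$. We work on the submanifold $\mathcal Z=\{\bs P=\bs Q=0\}$, at a point where $p\neq0$.

We use the following observation. If a function $v$ satisfies \textbf{(ii)}, then at any point the $m$-jets of $v,v',v'',\dots$ span all $m$-jets. Otherwise some nontrivial constant combination of $v,\dots,v^{(m)}$ would have zero Taylor series. This applies to $V'$, $\rho^{-1/2}$ and $\rho^{-1}$. Since $p\neq0$, the spanning property persists after the substitution $\rho\mapsto\bs\rho$.

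One has
\[
\tau(D_y)=\bs q=q+\int_0^\epsilon e^{\bs\sigma}V(\bs\rho)\,d\epsilon,\qquad\vartheta(D_y)=\bar{\bs P}.
\]
By \eqref{frame}, $\bar{\bs P}$ solves a linear differential equation in $\epsilon$ with initial value $\bar P$. It follows that $\tau(F_0)=\bs q$, $\tau(F_\alpha)=0$ and $\tau(T)=1$. It also follows that $\beta=\vartheta(T)$ is the $\mathfrak m$-valued solution of
\begin{equation}\label{beta}
\dot\beta+[\bs Q,\beta]+\frac{\dot{\bs\rho}\,\beta+\bs P}{2\bs\rho}=0,\qquad\beta|_{\epsilon=0}=0.
\end{equation}
Moreover $Tq=0$, and the equation for $\sigma_{xy}$ gives $T\bs\sigma=-\int_0^\epsilon\langle\bs P,\beta\rangle\,d\epsilon$. Thus on $\mathcal Z$ we have $\beta=0$ and $T\bs\sigma=0$, and $T$ is tangent to $\mathcal Z$.

\emph{The component $\tau$.} By \eqref{MC}, for $k\geq1$,
\[
\tau(\ad_T^kF_0)=\int_0^\epsilon e^{\bs\sigma}V^{(k)}(\bs\rho)\,d\epsilon\qquad\text{on }\mathcal Z.
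\]
Together with $\tau(T)=1$, these series span all values of $\tau$ modulo $\epsilon^{m+1}$.

\emph{The component $\vartheta_{\mathfrak h}$.} For $e\in\mathfrak m$, let $F_e$ be the combination of the $F_\alpha$ with $\vartheta(F_e)|_{\epsilon=0}=\rho^{-1/2}e$. The series $\vartheta(F_e)$ is $\mathfrak m$-valued and solves \eqref{beta} without the term $\bs P$. On $\mathcal Z$ it therefore equals $\bs\rho^{-1/2}e$. By \eqref{MC}, the fields $\ad_T^k[F_e,F_{e'}]$ have $\tau=0$, and on $\mathcal Z$ they have
\[
\vartheta_{\mathfrak h}=(-1)^kk!\,\bs\rho^{-k-1}[e,e'].
\]
Since $\mathfrak h=[\mathfrak m,\mathfrak m]$, these span all values of $\vartheta_{\mathfrak h}$ modulo $\epsilon^{m+1}$.

\emph{The component $\vartheta_{\mathfrak m}$.} Suppose that $\xi\in\mathfrak D$ has $\tau(\xi)=0$, and that $\vartheta(\xi)=\bs\rho^{-k-1/2}e$ on $\mathcal Z$. For $k=0$ one can take $\xi=F_e$. On $\mathcal Z$ we have $\xi\bs P=\frac{d}{d\epsilon}\vartheta(\xi)$. Applying $\xi$ to \eqref{beta} and integrating gives
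\[
\xi\beta=-\frac{2k+1}{4(k+1)}\left(\bs\rho^{-k-3/2}-\rho^{-k-1}\bs\rho^{-1/2}\right)e\qquad\text{on }\mathcal Z.
\]
Hence $\tau([T,\xi])=0$, and on $\mathcal Z$
\[
\vartheta([T,\xi])=-\frac{(2k+1)^2}{4(k+1)}\,\bs\rho^{-k-3/2}e-\frac{2k+1}{4(k+1)}\,\rho^{-k-1}\vartheta(F_e).
\]
By induction, a field $\xi$ as above exists for every $k$. These fields have $\tau=\vartheta_{\mathfrak h}=0$ on $\mathcal Z$, and they span all values of $\vartheta_{\mathfrak m}$ modulo $\epsilon^{m+1}$.

The three families form a block triangular system of full rank, as required.
\end{proof}

We shall consider covariant tensors $z=(z_{\alpha_1\dots\alpha_s})$ along $X$, whose components are either functions on $\tilde\E$ or vertical vector fields. In the second case vector fields act on the components by the bracket. We call $z$ \emph{parallel} if
\[
D_yz_{\alpha_1\dots\alpha_s}=\sum_{t=1}^s\Gamma^\mu_{\alpha_t\gamma}\bar X_1^\gamma\,z_{\alpha_1\dots\mu\dots\alpha_s},
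\]
where $\mu$ stands in position $t$. We say that $z$ has \emph{weight} $\nu$ if $L_1z=\nu z$. Notice that $L_1$ annihilates $\rho$ and $X$.

\begin{lem}\label{Lpar}
A parallel tensor is annihilated by $L_1$. In particular, a parallel tensor of nonzero weight vanishes. A parallel scalar is annihilated by every $U^i_k$, $k\in\mathbb Z$.
\end{lem}

\begin{proof}
Suppose first that the components are functions. Pull the covering back to $\hat\E$, and extend the $U^i_k$ so that they annihilate all the $h_l$. Then \eqref{U} remains true. Any component $f$ of $z$ in the frame $\phi$ satisfies $D_yf=0$. We claim that $U^i_kf=0$ for all $i,k$.

If not, let $k$ be the largest index for which $U^i_kf\not\equiv0$ for some $i$. By \eqref{U}, the functions $f_b=D_x^bf$ satisfy
\[
U^i_{k+b}f_b=U^i_kf,\qquad U^i_lf_b=0\quad(l>k+b).
\]
So $f_0,\dots,f_{r+4}$ have independent differentials on an open set. They are annihilated by $D_y$ and by $\partial_{\bar u_l}$ for large $l$.

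Let $\mathfrak D$ consist of the vector fields on $\hat\E$ that have a lift to the covering annihilating $f_0,\dots,f_{r+4}$. It satisfies the hypotheses of Lemma \ref{Lrank}. For large $m$, and where $p\neq0$, the $f_b$ are functions of $\mathcal J_m$ and of the $r+4$ variables $x,y,q,\sigma,Y$. At each point of a nonempty open set, some nonzero combination of their $r+5$ differentials therefore involves only the differentials of $\mathcal J_m$. This combination annihilates $\mathfrak D$, which contradicts Lemma \ref{Lrank}. The claim follows.

Since $U^i_kh=0$, the components of $z$ in the frame $s(X)$ are annihilated by all the $U^i_k$. By \eqref{L} they are annihilated by $L_1$. As $L_1X=0$, the same holds for the coordinate components.

Suppose now that the components are vertical fields. Add coordinates $\pi_1,\dots,\pi_r$ dual to $Y$. Lift each projectable field $\xi$ to
\[
\xi^*=\xi-\pi_b\,\frac{\partial(\xi Y^b)}{\partial Y^a}\,\partial_{\pi_a}.
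\]
This lift preserves brackets and is linear over the functions on $\E$. So $D_x^*$ and $D_y^*$ define a covering of rank $2r$, whose fields \eqref{U} and \eqref{L} are $(U^i_k)^*$ and $L_m^*$. For vertical $z$ one has $\xi^*\langle\pi,z\rangle=\langle\pi,[\xi,z]\rangle$. It remains to apply the first case to $\langle\pi,z\rangle$.
\end{proof}

\begin{lem}\label{Lconf}
For $m\geq0$ and $k\in\mathbb Z$,
\begin{equation}\label{conf}
[L_m,U^i_k]=-\binom{k+m-1}{m}U^i_{k+m-1},
\end{equation}
where the binomial coefficient is read as a polynomial in $k$. In particular $U_k^i$ has weight $-k$.
\end{lem}

\begin{proof}
Let $N_{m,k}$ be the left side of \eqref{conf} minus the right side, and put $N_{-1,k}=[L_{-1},U^i_k]$. The field $L_{-1}$ is vertical and commutes with $D_y$. So Lemma \ref{Lpar} gives $N_{-1,k}=0$ for all $k$.

For fixed $m\geq0$, the components of $L_m$ along $Y$ depend on finitely many coordinates. Hence $N_{m,k}=0$ for large $k$, by \eqref{lambda}. The Jacobi identity and Pascal's rule give
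\[
[N_{m,k},D_x]=N_{m-1,k}+N_{m,k-1}.
\]
The result follows by increasing induction on $m$ and, for each $m$, decreasing induction on $k$.
\end{proof}

\subsection{The first order form}

\begin{prop}\label{Pfirst}
Every covering is locally equivalent to one in which $U^i_k=\partial_{u^i_k}$ and $\bar U^i_k=\partial_{\bar u^i_k}$ for all $k\geq1$. In such a covering, $A=A(w,Y,u_1)$ and $B=B(w,Y,\bar u_1)$.
\end{prop}

\begin{proof}
For $k,l\geq1$ the fields $C^{ij}_{kl}=[U_k^i,U_l^j]$ are vertical, and only finitely many of them are nonzero. Suppose that they do not all vanish, and let $m$ be the largest value of $k+l$ for which one is nonzero. Fix $k,l$ with $k+l=m$.

By \eqref{L} and the maximality of $m$,
\[
[L_{k+1},U_l^j]=C^{\sigma j}_{kl}-\binom{k+l}{k+1}U^j_{k+l}.
\]
Comparison with \eqref{conf} gives $C^{\sigma j}_{kl}=0$. By skew-symmetry, also $C^{i\sigma}_{kl}=0$.

By Lemma \ref{Llift},
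\[
[U^i_k,D_y]=\sum_{t\geq k}\frac{\partial(D_yu_t^j)}{\partial u_k^i}\,U_t^j.
\]
Use this to expand $[C^{\alpha\beta}_{kl},D_y]$ by the Jacobi identity. The terms with second derivatives of $D_yu_t$ cancel by symmetry. The terms with total index greater than $m$ vanish. By \textbf{(P)}, what remains is
\[
[D_y,C^{\alpha\beta}_{kl}]=-\frac{\partial\Phi^\mu}{\partial X_1^\alpha}\,C^{\mu\beta}_{kl}-\frac{\partial\Phi^\mu}{\partial X_1^\beta}\,C^{\alpha\mu}_{kl}.
\]
Since
\begin{equation}\label{dPhi}
-\frac{\partial\Phi^\mu}{\partial X_1^\alpha}=\Gamma^\mu_{\alpha\gamma}\bar X_1^\gamma+\frac q{2\rho}\,\delta^\mu_\alpha,
\end{equation}
the tensor $\rho^{-1}C^{\alpha\beta}_{kl}$ is parallel. By Lemma \ref{Lconf} its weight is $-m\neq0$, so it vanishes. This contradicts the choice of $m$.

By conjugation and Lemma \ref{Llift}, all the fields $U^i_k,\bar U^j_l$ with $k,l\geq1$ commute. Only finitely many of them differ from coordinate fields. The Frobenius theorem therefore gives new fibre coordinates $Y$ annihilated by all of them. In these coordinates $\partial A/\partial u^i_k=U^i_{k-1}Y=0$ for $k\geq2$. Also $\partial A/\partial\bar u^i_k=[\bar U^i_k,D_x]Y=0$ for $k\geq1$, by the conjugate of Lemma \ref{Llift}. The statement for $B$ is the conjugate one.
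\end{proof}

\section{Proof of the main results}\label{proofs}

We take the covering in the form given by Proposition \ref{Pfirst}. Let $W$ be the finite-dimensional manifold with coordinates $(w,Y)$. On functions on $W$, the operator $D_x$ acts as a vector field $E$ depending on the parameters $u_1$. Likewise $D_y$ acts as a vector field $\bar E$ depending on $\bar u_1$. We write $E_{,i}=\partial E/\partial u_1^i$ and $\bar E_{,i}=\partial\bar E/\partial\bar u_1^i$. The condition $[D_x,D_y]=0$ becomes
\begin{equation}\label{ZC}
[E,\bar E]+\Phi^i(\bar E_{,i}-E_{,i})=0.
\end{equation}

\subsection{Preliminary lemma}

\begin{lem}\label{Lpoly}
One has
\[
E=\Xi+E_0+X_1^\alpha E_\alpha+\rho|X_1|^2E_*+\sigma_1E_\sigma,
\]
where $\Xi,E_0,E_\alpha,E_*,E_\sigma$ are vector fields on $W$ that project to
\[
\partial_x,\qquad p\,\partial_\rho+e^\sigma V\partial_q,\qquad\partial_{X^\alpha},\qquad-\partial_p,\qquad\partial_\sigma+p\,\partial_p,
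\]
respectively. The field $\Xi$ commutes with all these fields and with their conjugates. The fields $E_*$ and $E_\sigma$ commute with all the conjugate fields. Furthermore,
\begin{gather}
[E_\sigma,E_0]=E_0,\qquad[E_\sigma,E_\alpha]=0,\qquad[E_\sigma,E_*]=-E_*,\label{r1}\\
[E_0,\bar E_0]=e^\sigma V'(E_\sigma-\bar E_\sigma),\label{r2}\\
[E_0,\bar E_\alpha]=pK_\alpha,\qquad[E_\alpha,\bar E_0]=qK_\alpha,\label{r3}\\
[E_\alpha,\bar E_\beta]=2\rho\,\Gamma^\gamma_{\alpha\beta}K_\gamma+g_{\alpha\beta}Z,\label{r4}
\end{gather}
where $K_\alpha$ and $Z$ are the vertical fields
\[
K_\alpha=\frac{\bar E_\alpha-E_\alpha}{2\rho},\qquad Z=\bar E_\sigma+q\bar E_*-E_\sigma-pE_*.
\]
\end{lem}

\begin{proof}
By the conjugate of \textbf{(P)}, $D_x\bar u_k$ is affine in $X_1$ and independent of $\sigma_1$. Hence $U_0^\sigma=E_{,\sigma}$ and $[U_1^i,U_0^j]=E_{,ij}$. The field $U_0^j$ neither depends on $u_2,u_3,\dots$ nor differentiates $u_1,u_2,\dots$. So $[L_2,U_0^j]=E_{,\sigma j}$, and \eqref{conf} gives $E_{,\sigma j}=0$.

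Differentiate \eqref{ZC} twice with respect to $X_1$. Since $\Phi$ is affine in $X_1$, we obtain
\[
[\bar E,E_{,\alpha\beta}]+\Phi^iE_{,\alpha\beta i}=-\frac{\partial\Phi^\mu}{\partial X_1^\alpha}E_{,\mu\beta}-\frac{\partial\Phi^\mu}{\partial X_1^\beta}E_{,\alpha\mu}.
\]
For a vertical field $z(w,Y,u_1)$ one has $[D_y,z]=[\bar E,z]+\Phi^iz_{,i}$. The projection of $E_{,\alpha\beta}$ is $-2\rho g_{\alpha\beta}\partial_p$. Therefore the traceless part of $\rho^{-1}E_{,\alpha\beta}$ is vertical, and by \eqref{dPhi} it is parallel. One more differentiation shows that the vertical tensor $\rho^{-3/2}E_{,\alpha\beta\gamma}$ is parallel.

By Lemma \ref{Lconf} these two tensors have weights $-1$ and $-2$, so both vanish. Thus
\[
E=E^\circ+X_1^\alpha E_\alpha+\rho|X_1|^2E_*+\sigma_1E_\sigma
\]
with coefficients on $W$.

Now $L_1=E_\sigma+\sum_{k\geq1}k\,u_k^i\partial_{u_k^i}$. Applied to functions on $W$, the identity $[L_1,U_0^\alpha]=0$ gives the last two relations in \eqref{r1}.

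Put $\Xi=D_x-L_0$, which projects to $\partial_x$. Computing $L_0=[L_1,D_x]$ on functions on $W$, we find $\Xi=E^\circ-[E_\sigma,E^\circ]$. So $\Xi$ is a vector field on $W$. It commutes with $D_y$, and by \eqref{U} and \eqref{conf} it commutes with every $U_k^i$. By \eqref{L} it then commutes with $L_0$, and hence with $D_x=\Xi+L_0$. Consequently $\Xi$ commutes with all the coefficients of $E$ and $\bar E$, and with $\bar\Xi$. The field $E_0=E^\circ-\Xi=[E_\sigma,E^\circ]$ therefore satisfies the first relation in \eqref{r1}.

Finally, write
\[
E=\Xi+\sum_am_aE_a,\qquad m_a\in\{1,\ X_1^\alpha,\ \rho|X_1|^2,\ \sigma_1\}.
\]
By \eqref{energy} and its conjugate, the equation $[D_x,D_y]=0$ reads
\[
\sum_{a,b}m_a\bar m_b[E_a,\bar E_b]+2\rho\,\Phi^\gamma K_\gamma-\langle X_1,\bar X_1\rangle Z+e^\sigma V'(\bar E_\sigma-E_\sigma)=0.
\]
The products $m_a\bar m_b$ are linearly independent polynomials in $u_1,\bar u_1$. Equating their coefficients to zero gives \eqref{r2}--\eqref{r4} and the remaining commutation statements.
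\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For a field $z$ on $W$ one has $[L_1,z]=[E_\sigma,z]$, so weights can be read from \eqref{r1}. Conjugation changes the signs of $K_\alpha$ and $Z$.

\subsubsection{Fields of negative weight}

By \eqref{r1}, the field $Z$ commutes with $E_*$ and $E_\sigma$, and hence also with $\bar E_*$ and $\bar E_\sigma$.

The fields $z_\alpha=[E_*,E_\alpha]$ are vertical and have weight $-1$. They commute with $\bar\Xi,\bar E_*,\bar E_\sigma$. By \eqref{r3} and \eqref{r4},
\[
[\bar E_0,z_\alpha]=\frac q{2\rho}z_\alpha,\qquad[\bar E_\beta,z_\alpha]=\Gamma^\gamma_{\alpha\beta}z_\gamma.
\]
So $\rho^{-1/2}z_\alpha$ is parallel, and $z_\alpha=0$ by Lemma \ref{Lpar}.

The field $H=[E_0,E_*]$ projects to $\partial_\rho$ and has weight $0$. From \eqref{r1}--\eqref{r3} and the Jacobi identity,
\begin{equation}\label{H}
[H,\bar E_0]=-e^\sigma V'E_*,\qquad[H,\bar E_\alpha]=K_\alpha,\qquad[H,\bar E_*]=[H,\bar E_\sigma]=0.
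\end{equation}
The right sides commute with $E_*$. Hence the vertical field $[H,E_*]$ commutes with $D_y$. Its weight is $-1$, so it vanishes.

We conclude that $E_*,E_\sigma,\bar E_*,\bar E_\sigma$ commute with $E_\alpha,\bar E_\alpha,H,\bar H$. It follows that $Z$ commutes with $H$ and $\bar H$. Also, by \eqref{H},
\[
[H,\bar H]=[[H,\bar E_0],\bar E_*]=0.
\]

\subsubsection{Vanishing of $Z$ and of $H-\bar H$}

Put $R=[E_0,Z]$, which is vertical. From the definition of $Z$ and \eqref{r1},
\begin{equation}\label{R}
E_0=pH-e^\sigma V\bar E_*+R,\qquad\bar E_0=q\bar H-e^\sigma VE_*+\bar R.
\end{equation}
The field $R$ commutes with $E_*$, because $[H,Z]=0$. It commutes with $\bar H$, because $[E_0,\bar H]=e^\sigma V'\bar E_*$ commutes with $Z$. Hence $[R,\bar E_0]=[R,\bar R]$. Moreover,
\[
\begin{aligned}
[pH,\bar E_0]&=-p\,e^\sigma V'E_*-e^\sigma VH,\\
[-e^\sigma V\bar E_*,\bar E_0]&=e^\sigma V\bar H+q\,e^\sigma V'\bar E_*.
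\end{aligned}
\]
Substituting in \eqref{r2}, and writing $\Delta=H-\bar H$, we obtain
\[
[R,\bar R]=e^\sigma(V\Delta-V'Z).
\]
Both $H$ and $\bar H$ commute with $\Delta$ and $Z$, and $[H,\bar R]=[\bar H,R]=0$. Therefore
\begin{equation}\label{cont}
[\ad_H^{\,l}R,\ \ad_{\bar H}^{\,k}\bar R]=e^\sigma\left(V^{(k+l)}\Delta-V^{(k+l+1)}Z\right),\qquad k,l\geq0.
\end{equation}
Relations of this type occur in the continuum Lie algebras of Saveliev and Vershik \cite{SV}. We now show that in finite dimension they force $\Delta=Z=0$.

Fix a point $o\in W$. The $1$-jets of vector fields at $o$ form a finite-dimensional space. So there are finitely many constants $c_k$, not all zero, such that $\sum_kc_k\ad^{\,k}_{\bar H}\bar R$ has zero $1$-jet at $o$. Its bracket with any vector field vanishes at $o$. With $v=\sum_kc_kV^{(k)}$, equation \eqref{cont} gives
\[
v^{(l)}(\rho(o))\,\Delta_o=v^{(l+1)}(\rho(o))\,Z_o\qquad\text{for all }l\geq0.
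\]
Suppose that $(\Delta_o,Z_o)\neq(0,0)$. Applying a suitable covector, we get $av=bv'$ for constants $(a,b)\neq(0,0)$. This is a nontrivial equation with constant coefficients for $V$, which contradicts \textbf{(ii)}.

Hence $Z=0$ and $H=\bar H$ everywhere. Consequently $R=\bar R=0$.

\subsubsection{The normal form}

Put $J_\alpha=\frac12(E_\alpha+\bar E_\alpha)$, so that
\[
E_\alpha=J_\alpha-\rho K_\alpha,\qquad\bar E_\alpha=J_\alpha+\rho K_\alpha.
\]
By \eqref{H} and its conjugate, $[H,\bar E_\alpha]=K_\alpha$ and $[H,E_\alpha]=-K_\alpha$. Thus $H$ commutes with $J_\alpha$ and $K_\alpha$.

Equation \eqref{r4} is now a quadratic polynomial in $\rho$ whose coefficients commute with $H$. Since $H\rho=1$, each coefficient vanishes:
\begin{equation}\label{split}
[J_\alpha,J_\beta]=0,\qquad[J_\alpha,K_\beta]+[J_\beta,K_\alpha]=2\Gamma^\gamma_{\alpha\beta}K_\gamma,\qquad[K_\alpha,K_\beta]=0.
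\end{equation}
The fields
\begin{equation}\label{lifts}
\Xi,\quad\bar\Xi,\quad H,\quad-E_*,\quad-\bar E_*,\quad E_\sigma+pE_*=\bar E_\sigma+q\bar E_*,\quad J_\alpha
\end{equation}
commute pairwise and project to the coordinate fields of $w=(x,y,\rho,p,q,\sigma,X)$. Choose fibre coordinates $Y$ annihilated by all of them. Then $K_\alpha$ depends only on $X$ and $Y$. By \eqref{R},
\[
A=-\rho\,X_1^\alpha K_\alpha,\qquad B=\rho\,\bar X_1^\alpha K_\alpha.
\]
The second equation in \eqref{split} is the Killing equation $\nabla_\alpha K_\beta+\nabla_\beta K_\alpha=0$. Hence $K_\alpha=\sum_a\kappa^a_\alpha(X)\,k_a(Y)$, and the covering has the form \eqref{normal}.

It remains to show that the $k_a$ commute. Differentiate $[K_\alpha,K_\beta]=0$ covariantly. The tensor $[\nabla_\gamma K_\alpha,K_\beta]$ is then symmetric in $\alpha,\beta$ and skew in $\gamma,\alpha$, so it is zero. Differentiate once more. For a Killing form, $\nabla\nabla K$ is a linear combination of the $K_\mu$, and so
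\[
[\nabla_\gamma K_\alpha,\nabla_\delta K_\beta]=0.
\]
A Killing form is determined by its $1$-jet at a point. Therefore each $k_a$ is a linear combination of the values of $K_\alpha$ and $\nabla_\alpha K_\beta$ at one point of $N$. Thus $[k_a,k_b]=0$.

Conversely, \eqref{normal} is compatible when the $k_a$ commute, because $d\theta^a=0$.

For uniqueness, observe that the fields \eqref{lifts} and the $k_a$ are obtained from $D_x$, $D_y$, $U^i_k$, $\bar U^i_k$ by brackets and by linear combinations with coefficients on $\E$. So they are preserved by equivalences. For a covering of the form \eqref{normal}, the fields \eqref{lifts} and the $U^i_k,\bar U^i_k$ with $k\geq1$ are the coordinate fields of $\E$. Hence an equivalence between two such coverings depends only on $Y$, and it matches their fields $k_a$. \qed

\subsection{Proof of Theorem \ref{T2}}

Apply Theorem \ref{T1} to the covering $d\Psi=\Omega\Psi$. The fields $D_x$, $D_y$, $U^i_k$, $\bar U^i_k$ are invariant under right translations of $\Psi$, and so are all the fields constructed from them.

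The two changes of fibre coordinates, in Proposition \ref{Pfirst} and after \eqref{lifts}, straighten commuting invariant fields. They can therefore be taken of the form $\Psi\mapsto S\Psi$, with $S$ a group-valued function on $\E$. The resulting $k_a$ are commuting right-invariant fields, that is, commuting elements of $\mathfrak a$. \qed

\subsection{Proof of Theorem \ref{T3}}

A conservation law of $\E$ is a ZCR with values in a one-dimensional Lie algebra. By Theorem \ref{T2} it equals $\sum_ac_a\theta^a+df$ with constant $c_a$. If $\sum_ac_a\theta^a$ is trivial, then the covering \eqref{normal} with $k_a=c_a\partial_Y$ is equivalent to the one with $k_a=0$. By uniqueness, all the $c_a$ vanish.

Now let $\theta$ be a conservation law of $\E_1$. Adjoin a potential $\chi$ with $d\chi=\theta$. This gives a covering $\E_2$ of $\E$, of rank $\ell+1$. The fields $U^i_k,\bar U^i_k$ of $\E_2$ project to those of $\E_1$. Hence the fields $k_a$ of $\E_2$ project to those of $\E_1$, which are the $\partial_{\psi^a}$.

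So $k_1,\dots,k_\ell,\partial_\chi$ are a basis of the vertical space. In the coordinates of \eqref{normal} there is thus a function $I(Y)$, annihilated by the commuting fields $k_a$, with $\partial_\chi I\neq0$. It satisfies $D_xI=D_yI=0$. Solving $I=\mathrm{const}$ for $\chi$ gives a function $f$ on $\E_1$ with $df=\theta$. \qed

\subsection{Proof of Theorem \ref{T4}}

Write \eqref{metric} as $\hat g+\gamma_{ab}\,dz^adz^b$, with $\gamma=\rho^{2/n}M$. The mixed components of the Ricci tensor vanish. The others are
\[
\begin{aligned}
\gamma^{ac}R_{cb}&=-\frac1{2\rho}\,\hat\nabla^\mu\!\left(\rho\,\gamma^{-1}\partial_\mu\gamma\right)^a{}_b,\\
R_{\mu\nu}&=\hat R_{\mu\nu}-\hat\nabla_\mu\hat\nabla_\nu\log\rho-\tfrac14\operatorname{tr}\left(\gamma^{-1}\partial_\mu\gamma\,\gamma^{-1}\partial_\nu\gamma\right).
\end{aligned}
\]
Let $N$ be the space of unimodular symmetric matrices of the signature of $M$, with metric $\frac14\operatorname{tr}(M^{-1}dM)^2$, and put $X=M$.

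The trace of $R_{ab}=\Lambda\gamma_{ab}$ gives $\rho_{xy}=\frac n2\Lambda e^\sigma\rho^{1/n}$. Its traceless part gives
\[
(\rho M^{-1}M_x)_y+(\rho M^{-1}M_y)_x=0,
\]
which is the last equation of \eqref{sys}. The equations $R_{xx}=R_{yy}=0$ give the equations for $\rho_{xx}$ and $\rho_{yy}$. Finally, $R_{xy}=\Lambda\hat g_{xy}$ gives the equation for $\sigma_{xy}$.

Thus the Einstein equations are \eqref{sys} with $V=\frac n2\Lambda\rho^{1/n}$. For complex conjugate $x,y$ and a positive definite $\hat g$, one replaces $e^\sigma$ by $-e^\sigma$, which only changes the sign of $V$.

For $n\geq2$ and $\Lambda\neq0$ the derivatives of $V$ are nonzero multiples of distinct powers of $\rho$, so \textbf{(ii)} holds. The target is a symmetric space of $SL(n)$, so \textbf{(i)} holds. Its Killing forms are spanned by the entries of $M^{-1}dM$. Hence \eqref{theta} becomes \eqref{twist}, and Theorems \ref{T1}--\ref{T3} apply. \qed

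\end{document}
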